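\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Harmonic maps of bounded area\\ from degenerating Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove an energy identity for harmonic maps from closed Riemann surfaces of fixed genus into an arbitrary closed manifold, without a bound on the energy. It concerns the energy minus half the $L^1$ norm of the Hopf differential. We determine the loss of this quantity exactly, and show that there is none if the areas are bounded. For bounded energy we show that every neck, however long, is exponentially close to a single geodesic, and that these geodesics determine the Morse index up to a bounded error.
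\end{abstract}

\section{Introduction}

Let $N$ be a closed smooth Riemannian manifold of dimension $m$, and let
\[
u_n:\Sigma_n\to N
\]
be harmonic maps from closed Riemann surfaces of a fixed genus $g>1$. We ask where their energy goes as $n\to\infty$. Neither the energies nor the conformal structures are assumed to be bounded.

We first recall the case of bounded energy. If the conformal structures converge, a subsequence splits into a base map and finitely many harmonic spheres, and no energy is lost \cite{SU,J,Pa}. Suppose instead that $\Sigma_n$ degenerates to a punctured surface $\Sigma$ by pinching $p$ geodesics of hyperbolic lengths $l_n^j\to0$. In the standard coordinates of the $j$-th collar, write the Hopf differential as $\Phi(u_n)=\phi_n(dt+id\theta)^2$ and put $\alpha_n^j=\int_{\{t\}\times S^1}\phi_n\,d\theta$. Zhu \cite{Z} proved that, along a subsequence,
\begin{equation}\label{zhu}
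\lim_{n\to\infty}E(u_n)=E(u)+\sum_kE(\sigma_k)+\sum_{j=1}^p\lim_{n\to\infty}|\re\alpha_n^j|\,\frac{\pi^2}{l_n^j},
\end{equation}
where $u$ is the base map and the $\sigma_k$ are harmonic spheres. The necks converge to geodesics of finite or infinite length \cite{CT,CLW}. These results have been extended to almost harmonic maps \cite{HRT,R,LLZ,LQ}, again under a uniform energy bound.

The last term of \eqref{zhu} is the part of $\frac12\|\Phi(u_n)\|_{L^1}$ that escapes into the collars. Our starting point is that the energy bound becomes unnecessary once the whole of this norm is subtracted. Let $\lambda_1\ge\lambda_2\ge0$ be the singular values of $du$ in a conformal metric. Then $|du|^2=\lambda_1^2+\lambda_2^2$ and $|\Phi(u)|=\lambda_1^2-\lambda_2^2$. We define
\begin{equation}\label{W}
W(u):=\int\lambda_2^2\ \le\ \Area(u)=\int\lambda_1\lambda_2\ \le\ E(u)=\frac12\int(\lambda_1^2+\lambda_2^2).
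\end{equation}
Thus $W(u)=E(u)-\frac12\|\Phi(u)\|_{L^1}$ if the energy is finite, but $W(u)$ can be finite when the energy is not.

\begin{definition}\label{deflimit}
Let $S$ be a closed Riemann surface with finitely many points removed, and let $v:S\to N$ be a harmonic map with meromorphic Hopf differential. We call $v$ a \emph{limit} of $(u_n)$ if there are embeddings $\iota_n$ into $\Sigma_n$ of open sets exhausting $S$, such that the pulled back complex structures converge to that of $S$ and $u_n\circ\iota_n\to v$, both in $C^\infty_{loc}(S)$. Two limits are \emph{disjoint} if $\iota_n(K)\cap\iota_n'(K')=\emptyset$ for all compact sets $K\subset S$, $K'\subset S'$ and all large $n$.
\end{definition}

The components of a base map and the bubbles are examples. Our main result is the following.

\begin{theorem}\label{thm1}
Suppose that $W(u_n)\le\Lambda<\infty$. After passing to a subsequence, there is an at most countable family of pairwise disjoint limits $v_k$ such that
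\begin{equation}\label{main}
\lim_{n\to\infty}\Big(E(u_n)-\frac12\|\Phi(u_n)\|_{L^1}\Big)=\sum_kW(v_k)+D,
\end{equation}
where
\[
D=\lim_{\tau\to0}\ \limsup_{n\to\infty}\int_{\{\lambda_2<\tau\lambda_1\}}\lambda_2(du_n)^2 .
\]
Moreover:
\begin{itemize}
\item[(1)] If the areas of the $u_n$ are bounded, then $D=0$. The same holds if $\int\lambda_1^s\lambda_2^{2-s}$ is bounded for some $s\in(0,2]$.
\item[(2)] No other family of pairwise disjoint limits has a larger sum $\sum W(v_k)$. For $N=S^3$ and every $g>1$ there are sequences with $D>0$, so \emph{(1)} is false for $s=0$.
\item[(3)] All but finitely many $v_k$ are defined on $\C$ or on a flat cylinder and have constant nonzero Hopf differential. The family can be taken finite if the energies are bounded, or if $N$ has nonpositive sectional curvature.
\end{itemize}
\end{theorem}

The only hypothesis is that the left side of \eqref{main} stays bounded. Bounded energy is the case $s=2$ of (1), and then \eqref{main} is a reformulation of \eqref{zhu}; see Remark \ref{remzhu}. That remark also gives a formula with the terms $|\alpha_n^j|\pi^2/l_n^j$ when the energy is bounded only away from the nodes. We do not know whether the family can always be taken finite when the areas are bounded. In negative curvature no hypothesis remains.

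\begin{corollary}\label{cor1}
If $N$ has negative sectional curvature, then every sequence of harmonic maps $u_n:\Sigma_n\to N$ has a subsequence with finitely many pairwise disjoint limits $v_k$ such that
\[
E(u_n)=\frac12\|\Phi(u_n)\|_{L^1}+\sum_kW(v_k)+o(1).
\]
\end{corollary}

We now return to bounded energy, where we can say more about the last term of \eqref{zhu}. The surface $\Sigma_n$ then consists of finitely many pieces joined by finitely many necks $[0,T_n^e]\times S^1$ with $T_n^e\to\infty$. On the pieces, $u_n$ converges to harmonic maps $\omega_i$ of closed surfaces. These are the components of the base map and spheres, some possibly constant. The decomposition is recalled in Sect.~4. We regard $N$ as a submanifold of $\R^K$.

\begin{theorem}\label{thm2}
Suppose that $E(u_n)\le\Lambda$. For each neck there are geodesics $\gamma_n^e:[0,T_n^e]\to N$, possibly constant, such that
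\begin{equation}\label{shadow}
|\partial^k(u_n-\gamma_n^e)|(t,\theta)\le C_k\,e^{-\min(t,\,T_n^e-t)},\qquad k\ge0,
\end{equation}
on the whole neck, with $C_k$ independent of $n$. The lengths of the geodesics in the $j$-th collar add up to $L_n^j+o(1)$, where $L_n^j=\frac{2\pi^2}{l_n^j}\big(|\alpha_n^j|/2\pi\big)^{1/2}$. The lengths of the others tend to zero.
\end{theorem}

So the sequence is always compact in $W^{1,2}\cap C^0$ modulo bubbles and one geodesic for each neck. When the lengths diverge, the convergence to geodesics in \cite{CT,CLW,R} is only local in arc length. The exponent in \eqref{shadow} cannot be increased, since $|u_\theta|$ has size $e^{-t}$ at a puncture where $du\ne0$. We also improve the estimate $\im\alpha_n^j=o(l_n^j)$ of \cite{Z}.

\begin{proposition}\label{prop1}
In the setting of Theorem \ref{thm2}, $|\im\alpha_n^j|\le Ce^{-c/l_n^j}$ with $c,C>0$ independent of $n$.
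\end{proposition}

Let $\Ind$ denote the Morse index and $\Ind^*$ the index plus the nullity. For a geodesic segment $\gamma$ the end points are kept fixed. We write $\gamma^{+\delta}$ and $\gamma^{-\delta}$ for $\gamma$ prolonged and shortened by arc length $\delta$ at both ends. Their index is taken to be zero if $\gamma$ is constant or if nothing remains.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, for every $\delta>0$ and all large $n$,
\begin{align*}
\Ind(u_n)&\ \ge\ \sum_i\Ind(\omega_i)+\sum_e\Ind\big((\gamma_n^e)^{-\delta}\big),\\
\Ind^*(u_n)&\ \le\ \sum_i\Ind^*(\omega_i)+\sum_e\Ind\big((\gamma_n^e)^{+\delta}\big).
\end{align*}
In particular $\Ind(u_n)=\sum_e\Ind(\gamma_n^e)+O(1)$, and the nullity of $u_n$ is bounded.
\end{theorem}

\begin{corollary}\label{cor2}
Suppose in addition that every complete geodesic of $N$ contains a pair of conjugate points, as is the case if ${\rm Ric}>0$. Then
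\[
C^{-1}\sum_jL_n^j-C\le\Ind(u_n)\le C\sum_jL_n^j+C .
\]
If $p=1$, the last term of \eqref{zhu} vanishes if and only if $\Ind(u_n)=o\big((l_n^1)^{-1/2}\big)$. If moreover $N$ is the unit sphere $S^m$, $m\ge2$, this term equals $\frac{\pi}{2(m-1)^2}\lim l_n^1\Ind(u_n)^2$.
\end{corollary}

Index estimates for bubbling sequences were obtained in \cite{Y,DGR,HL}. Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} recently found the contribution of geodesic necks, assuming that their lengths stay bounded. That assumption excludes any loss of energy, and Theorem \ref{thm3} removes it. Unlike theirs, our upper bound also counts the constant spheres of the decomposition, each of which adds $m$. Li, Liu and Wang \cite{LLW} proved that bounded index gives necks of finite length, and hence no loss of energy, if ${\rm Ric}>0$. Corollary \ref{cor2} identifies the exact growth of the index at which the loss begins.

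Harmonic maps of large energy have been studied in depth for hyperbolic targets. There the comparison of $E$ with $\|\Phi\|_{L^1}$ goes back to Wolf \cite{W1} and Minsky \cite{M1,M2}, and limits with meromorphic Hopf differential appear in \cite{W2,G}. Theorem \ref{thm1} needs no condition on the curvature. Its proof applies the concentration-compactness scheme of Lions \cite{L} in a metric adapted to $\Phi(u_n)$. The idea of puncturing a surface at the zeros of a quadratic differential to compare the flat and hyperbolic geometries is taken from Rafi \cite{Ra}.

Section 2 collects the standard facts that we use. Section 3 treats the shape and the index of a harmonic map on a long cylinder. The results stated above are proved in Sect.~4.

\section{Preliminaries}

A harmonic map into $N\subset\R^K$ solves $-\Delta u=A(u)(du,du)$, where $A$ is the second fundamental form, extended smoothly and with compact support to $\R^K$. Its Hopf differential is holomorphic. In a conformal coordinate $z=x+iy$ it is $\Phi(u)=\phi\,dz^2$ with $\phi=|u_x|^2-|u_y|^2-2i\,u_x\cdot u_y$. We write $|\Phi|$ also for the measure $|\phi|\,dxdy$ and for the singular metric $|\phi||dz|^2$. The measure
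\[
\mu_u:=\lambda_2^2\,dA=\tfrac12|du|^2dA-\tfrac12|\Phi(u)|
\]
is conformally invariant and has total mass $W(u)$. We use the following results of \cite{SU,J,Pa}.

\begin{theorem}\label{eps}
There is $\epsilon_0=\epsilon_0(N)>0$ with the following properties. A harmonic map of the unit disc with $E(u)\le\epsilon_0$ satisfies $|\partial^ku|^2\le C_kE(u)$ on the disc of radius $\frac12$, for all $k\ge1$. A nonconstant harmonic sphere $\sigma$ is conformal, and $W(\sigma)=E(\sigma)\ge\epsilon_0$.
\end{theorem}

\begin{theorem}\label{bubble}
Let $u_n$ be harmonic maps on open sets exhausting a surface $S$, with respect to metrics that converge in $C^\infty_{loc}$, and suppose that the energies are bounded on compact sets. Then a subsequence converges to a harmonic map $v:S\to N$ in $C^\infty_{loc}$ outside a discrete set. Rescaling near the points of this set yields finitely many nonconstant harmonic spheres at each of them, at mutually separated scales or positions. The energy measures converge weakly to that of $v$ plus $\sum_\sigma E(\sigma)\delta_{x(\sigma)}$, where $x(\sigma)$ is the point at which $\sigma$ forms.
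\end{theorem}

In this situation the Hopf differentials are holomorphic and locally bounded in $L^1$, so they converge to $\Phi(v)$ locally uniformly on all of $S$. Consequently
\begin{equation}\label{muconv}
\mu_{u_n}\rightharpoonup\mu_v+\sum_\sigma W(\sigma)\,\delta_{x(\sigma)} .
\end{equation}
The spheres, and $v$ with the blow-up points removed, are pairwise disjoint in the sense of Definition \ref{deflimit}.

On a cylinder $P=[t_1,t_2]\times S^1$, with $S^1=\R/2\pi\mathbb Z$, the number $\alpha=\int_{\{t\}\times S^1}\phi\,d\theta$ is independent of $t$, by Cauchy's theorem. Directly from the definitions,
\begin{equation}\label{alpha}
E(u,P)=\tfrac12(t_2-t_1)\re\alpha+\int_P|u_\theta|^2,\qquad (t_2-t_1)|\alpha|\le2E(u,P).
\end{equation}

The second variation of the energy over a domain $\Omega$ is the conformally invariant form
\[
Q(X,\Omega)=\int_\Omega\Big(|\nabla X|^2-\sum_{i=1}^2\langle R(X,du(e_i))du(e_i),X\rangle\Big)
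\]
on $W^{1,2}$ sections of $u^*TN$. For any quadratic form, $\Ind$ and $\Ind^*$ denote the largest dimensions of subspaces on which it is negative definite and nonpositive, respectively.

\section{Harmonic maps from cylinders}

Throughout this section $d(t)=\min(t,T-t)$. The first step of the next proof refines the differential inequality for the angular energy from \cite{Pa,LW,Z}; see also \cite{QT,CT} for exponential estimates on necks. The second step shoots a geodesic from the middle of the cylinder. Errors then propagate more slowly than they decay, so the length of the geodesic plays no role.

\begin{proposition}\label{cyl}
There are constants $\epsilon_1,C_1>0$, depending only on $N$, with the following property. Let $T\ge1$, and let $u$ be a harmonic map on $[-3,T+3]\times S^1$ with energy at most $\epsilon_1$ on every subcylinder of length one. Then $\nu:=1-C_1|\alpha|\ge\frac34$, and there is a geodesic $\gamma:[0,T]\to N$ such that
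\begin{gather}
|\partial^k(u-\gamma)|\le C_ke^{-\nu d(t)}\quad\text{on }[0,T]\times S^1,\quad k\ge0,\label{c1}\\
\big|2\pi|\gamma'|^2-|\alpha|\big|\le Ce^{-\nu T/2},\qquad|\im\alpha|\le Ce^{-\nu T}.\label{c2}
\end{gather}
The constants depend only on $N$ and $k$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $y(t)=(\int_{\{t\}\times S^1}|u_\theta|^2)^{1/2}$ and $q(t)=\max_\theta|du|^2$. By Theorem \ref{eps} and \eqref{alpha}, all derivatives of $u$ are bounded for $t\in[-2,T+2]$, and there
\begin{equation}\label{q}
q(t)\le C\epsilon_1,\qquad q(t)\le C\Big(|\alpha|+\int_{t-1}^{t+1}y^2\Big).
\end{equation}
The field $u_\theta$ satisfies $\nabla_t^2u_\theta+\nabla_\theta^2u_\theta=-R(u_\theta,u_t)u_t$. Hence, where $y>0$,
\[
yy''+(y')^2=\int_{S^1}\big(|\nabla_tu_\theta|^2+|\nabla_\theta u_\theta|^2-\langle R(u_\theta,u_t)u_t,u_\theta\rangle\big).
\]
We have $(y')^2\le\int|\nabla_tu_\theta|^2$. Also $\int|\nabla_\theta u_\theta|^2\ge\int|u_{\theta\theta}|^2-Cqy^2\ge(1-Cq)y^2$, by Wirtinger's inequality. Thus $y''\ge(1-Cq)y$ where $y>0$.

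For small $\epsilon_1$ this gives $y''\ge y/4$, so $y\le Ce^{-d/2}$ on $[-2,T+2]$ by the maximum principle. By \eqref{q}, $q\le C(|\alpha|+e^{-d})$ on $[-1,T+1]$. For a suitable $C_1$ we obtain, on this interval,
\[
y''\ge\nu^2y-Ce^{-3d/2}\qquad\text{where }y>0 .
\]
Since $|\alpha|\le2\epsilon_1$, we may assume $\nu\ge\frac34$. For $s\ge0$ the function $H(s)=2e^{-\nu s}-e^{-3s/2}$ satisfies $H\ge e^{-\nu s}$ and $H''-\nu^2H\le-e^{-3s/2}$. Comparison with a large multiple of $H(t+1)+H(T+1-t)$ yields $y\le Ce^{-\nu d}$ on $[-1,T+1]$. Differentiating the harmonic map equation shows that $u_\theta$ solves a linear elliptic system whose coefficients are bounded in every $C^k$. Therefore
\begin{equation}\label{ang}
|\partial^ku_\theta|\le C_ke^{-\nu d(t)}\quad\text{on }[0,T]\times S^1 .
\end{equation}

\emph{Step 2.} Let $c(t)=u(t,0)$. By \eqref{ang}, $|\partial^k(u-c)|\le C_ke^{-\nu d}$, and
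\[
c''+A(c)(c',c')=F,\qquad|F^{(k)}|\le C_ke^{-\nu d}.
\]
Let $\gamma$ be the geodesic with the same position and velocity as $c$ at $T/2$, and put $z=c-\gamma$. Both $|c'|$ and $|\gamma'|$ are at most $C\sqrt{\epsilon_1}$, so
\[
|z''|\le C\epsilon_1|z|+C\sqrt{\epsilon_1}\,|z'|+|F| .
\]
For small $\epsilon_1$ the function $\rho=\frac14|z|+|z'|$ satisfies $|\rho'|\le\frac12\rho+|F|$ almost everywhere, and $\rho(T/2)=0$. For $t\ge T/2$ it follows that
\[
\rho(t)\le C\int_{T/2}^te^{(t-s)/2}e^{-\nu(T-s)}\,ds\le4Ce^{-\nu(T-t)} .
\]
The case $t\le T/2$ is symmetric. Differentiating the equation for $z$ bounds the higher derivatives, and \eqref{c1} follows.

Finally we evaluate $\alpha$ at $t=T/2$. By \eqref{c1}, $\alpha=2\pi|\gamma'|^2+O(e^{-\nu T/2})$. Since $\int u_\theta\,d\theta=0$, we also have $\im\alpha=-2\int(u_t-\gamma')\cdot u_\theta\,d\theta=O(e^{-\nu T})$.
\end{proof}

We turn to the second variation. The index form of a long geodesic may have many eigenvalues extremely close to zero, so a perturbation cannot be ignored merely because it is small. The next lemma absorbs a decaying perturbation into a boundary term.

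For an interval $J=[t_1,t_2]$ and $Y\in W^{1,2}(J,\R^m)$, put $|Y|_\partial^2=|Y(t_1)|^2+|Y(t_2)|^2$. Given a continuous symmetric matrix function $\mathcal K$, a continuous function $w\ge0$ and a number $\beta>0$, define for $-1\le s\le1$
\[
G_s(Y)=\int_J\Big(|Y'|^2-\langle\mathcal KY,Y\rangle-sw\,(|Y|^2+|Y'|^2)\Big)dt+(2+s)\beta|Y|_\partial^2 .
\]

\begin{lemma}\label{pencil}
There is an absolute constant $\epsilon_2>0$ such that, if $|\mathcal K|\le\epsilon_2$, $\beta\le\epsilon_2$ and $w(t)\le\epsilon_2\beta e^{-\dist(t,\partial J)}$, then
\[
\Ind^*(G_1)\le\Ind(G_0)\le\Ind(G_{-1}).
\]
\end{lemma}

\begin{proof}
Let $Y\neq0$ lie in the kernel of $G_s$, and put $Z=(1-sw)Y'$. Then $Z'=-(\mathcal K+sw)Y$, and $|Z|\le3\beta|Y|$ at both end points. For small $\epsilon_2$ the function $\rho=\frac18|Y|+|Z|$ satisfies $|\rho'|\le\frac14\rho$. Integrating from the nearer end point gives
\[
|Y|^2+|Y'|^2\le Ce^{\dist(t,\partial J)/2}\,|Y|_\partial^2 .
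\]
In particular $|Y|_\partial\ne0$, and
\[
\partial_sG_s(Y)=\beta|Y|_\partial^2-\int_Jw\,(|Y|^2+|Y'|^2)\ge(1-C\epsilon_2)\beta|Y|_\partial^2>0 .
\]
The forms $G_s$ are represented on $W^{1,2}(J,\R^m)$ by an affine family of self-adjoint operators, each a compact perturbation of a positive definite one. We have shown that $\partial_sG_s$ is positive definite on $\ker G_s$. By first order perturbation theory \cite[Ch.~VII]{K}, eigenvalues meet zero only with positive derivative. Hence $\Ind^*(G_{s'})\le\Ind(G_s)$ whenever $s<s'$.
\end{proof}

\begin{proposition}\label{middle}
Let $u_n:[0,T_n]\times S^1\to N$ be harmonic maps, and let $\gamma_n$ be geodesics of speed $a_n\to0$ with $\liminf a_nT_n>0$. Suppose that $|u_n-\gamma_n|+|\partial(u_n-\gamma_n)|\le Ce^{-d(t)}$. Put
\[
b_n=a_n^{-1/2},\qquad\beta_n=a_n^{3/4},\qquad M_n=[b_n,T_n-b_n]\times S^1 .
\]
Then for every $\delta>0$ and all large $n$:
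\begin{itemize}
\item[(1)] the form $Q(X,M_n)$, on sections vanishing on $\partial M_n$, has $\Ind\ge\Ind(\gamma_n^{-\delta})$;
\item[(2)] the form $Q(X,M_n)+3\beta_n\int_{\partial M_n}|X|^2$, on all sections, has $\Ind^*\le\Ind(\gamma_n^{+\delta})$.
\end{itemize}
\end{proposition}

\begin{proof}
We omit the index $n$. Note that $b\to\infty$, $b/T\to0$, $a=o(\beta)$ and $e^{-b}=o(\beta)$.

Choose a parallel orthonormal frame along $\gamma$. On $M$, transport it to $u(t,\theta)$ along the shortest geodesic from $\gamma(t)$. This identifies sections $X$ with maps $Y:M\to\R^m$. The connection matrix of the frame is $O(e^{-d})$. The curvature term of $Q$ differs by $O(e^{-d})$ from $\mathcal K(t)=R(\cdot,\gamma')\gamma'$, and $|\mathcal K|\le Ca^2$. So, with $w=C'e^{-d}$ for a fixed large $C'$,
\begin{equation}\label{compare}
\Big|Q(X,M)-\int_M\big(|dY|^2-\langle\mathcal KY,Y\rangle\big)\Big|\le\int_Mw\,(|Y|^2+|dY|^2).
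\end{equation}
For large $n$, Lemma \ref{pencil} applies on every interval $J\subset[b,T-b]$.

(1) We may assume $aT>2\delta$. Take $J=[\delta/a,T-\delta/a]$. On fields vanishing at $\partial J$, $G_0$ is the index form of $\gamma^{-\delta}$. Therefore $\Ind(\gamma^{-\delta})\le\Ind(G_0)\le\Ind(G_{-1})$. Extend $Y\in W^{1,2}(J,\R^m)$ linearly to zero over an interval of length $\delta/2a$ at each end, and regard the result as a section $X$ independent of $\theta$. Its support lies in $M$. The two added intervals contribute at most $C_\delta(a+e^{-b})|Y|_\partial^2=o(\beta)|Y|_\partial^2$ to the integrals in \eqref{compare}. Hence $Q(X,M)\le2\pi G_{-1}(Y)$, which proves (1).

(2) Take $J=[b,T-b]$ and write $Y=Y_0+Y_1$, where $Y_0(t)$ is the mean of $Y$ over the circle. By \eqref{compare} and Wirtinger's inequality, the form in (2) is at least
\[
2\pi G_1(Y_0)+\frac12\int_M|Y_1|^2 .
\]
Its $\Ind^*$ is therefore at most $\Ind^*(G_1)\le\Ind(G_0)$. Now extend $Y_0$ linearly to zero over an interval of length $\delta/a$ at each end. We obtain a field along $\gamma^{+\delta}$ that vanishes at the end points. The added intervals contribute at most $C_\delta a|Y_0|_\partial^2\le2\beta|Y_0|_\partial^2$ to its index form, which is thus at most $G_0(Y_0)$. Hence $\Ind(G_0)\le\Ind(\gamma^{+\delta})$.
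\end{proof}

\section{Harmonic maps from degenerating surfaces}

\noindent{\bf Adapted metrics.}
Let $u$ be a harmonic map into $N$ from a closed Riemann surface of genus $g>1$, with $W(u)\le\Lambda$ and Hopf differential $\Phi$. Until the proof of Theorem \ref{thm1}, constants depend only on $g$, $\Lambda$ and $N$. Let $\Sigma^*$ be the surface with the zeros of $\Phi$ removed; there are at most $4g-4$ of them. If $\Phi\equiv0$ we remove nothing.

We recall the thick-thin decomposition of the complete hyperbolic metric $h$ of $\Sigma^*$; see \cite[Ch.~IV]{H}. A simple closed geodesic of length $l<1$ has a collar containing the cylinder
\[
\Big[4,\frac{2\pi^2}{l}-4\Big]\times S^1,\qquad h=\Big(\frac{l}{2\pi\sin(lt/2\pi)}\Big)^2(dt^2+d\theta^2).
\]
A cusp contains $[4,\infty)\times S^1$ with $h=t^{-2}(dt^2+d\theta^2)$. These cylinders are pairwise disjoint, and there are at most $C$ of them. We call their parts $5\le t\le2\pi^2/l-5$ and $t\ge5$ the \emph{tubes}, and the closure of the rest of $\Sigma^*$ the \emph{core}. The core has at most $C$ components. They have bounded diameter and area, and the injectivity radius is bounded below on them.

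Using a fixed cut-off function on the unit intervals adjacent to the tubes, change $h$ to a conformal metric $\hat h$ that equals $dt^2+d\theta^2$ on the tubes. This metric is complete and has \emph{bounded geometry}: its injectivity radius is bounded below, and its curvature $\hat K$ is bounded together with all derivatives. Moreover $\int|\hat K|\le C$. Put
\[
f=\log|\Phi|_{\hat h},\qquad\tilde h=\hat h+|\Phi|=(1+e^f)\hat h ,
\]
with $f\equiv-\infty$ if $\Phi\equiv0$. From now on $B_R$ denotes balls, or neighbourhoods of sets, of radius $R$ in the metric $\tilde h$.

\begin{lemma}\label{metric}
If $\Phi\not\equiv0$, all derivatives of $f$ of order at least one are bounded with respect to $\hat h$. In all cases $\tilde h$ is complete and has bounded geometry, and $|\Phi|_{\tilde h}<1$.
\end{lemma}

\begin{proof}
Since $\Phi$ is holomorphic without zeros, $\Delta_{\hat h}f=2\hat K$. In a cusp, $z=e^{-t-i\theta}$ is a coordinate at the puncture. So $f\to-\infty$ there, and $\Gamma:=\sup|\nabla f|$ is finite. For $s\in\R$ and $r>0$, test the equation with $\min\{(f-s)_+,r\}$, which has compact support. This gives
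\begin{equation}\label{trunc}
\int_{\{s\le f\le s+r\}}|\nabla f|^2\le2r\int|\hat K|\le Cr .
\end{equation}
Suppose $\Gamma\ge1$, and choose $x$ with $|\nabla f|(x)\ge\Gamma/2$. Interior estimates bound the Hessian of $(f-f(x))/\Gamma$ near $x$. Hence $|\nabla f|\ge\Gamma/4$ on an $\hat h$-ball about $x$ of a fixed radius. The oscillation of $f$ on this ball is at most $C\Gamma$, so \eqref{trunc} gives $\Gamma^2\le C\Gamma$. Thus $\Gamma\le C$, and interior estimates bound the higher derivatives.

It follows that the derivatives of $\log(1+e^f)$ of order at least one are bounded. On an $\hat h$-ball of fixed radius about any point $x$, the metric $\tilde h$ is therefore the constant $1+e^{f(x)}\ge1$ times a metric with uniform $C^\infty$ bounds and uniformly equivalent to $\hat h$. This proves bounded geometry. Finally $\tilde h\ge\hat h$ and $|\Phi|_{\tilde h}=e^f/(1+e^f)$.
\end{proof}

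For a sequence $u_n$ with $W(u_n)\le\Lambda$ we attach an index $n$ to all these objects, and write $\mu_n=\mu_{u_n}$.

\begin{lemma}\label{pointed}
Let $x_n\in\Sigma_n^*$. A subsequence of $(\Sigma_n^*,\tilde h_n,x_n)$ converges smoothly to a complete pointed surface $S$, and Theorem \ref{bubble} applies on $S$ with finitely many spheres $\sigma$. The limit map $v$, with the blow-up points removed, and the spheres are pairwise disjoint limits of $(u_n)$, and
\begin{equation}\label{mass}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\mu_n(B_R(x_n))=W(v)+\sum_\sigma W(\sigma).
\end{equation}
One of the following holds:
\begin{itemize}
\item[(a)] $f_n(x_n)\to+\infty$, $S=\C$, and $\Phi(v)$ is a nonzero constant;
\item[(b)] $f_n(x_n)$ is bounded above, and $x_n$ stays at bounded $\hat h_n$-distance from the core;
\item[(c)] $f_n(x_n)$ is bounded above, $x_n$ moves away from the core, and $S$ is conformally $\R\times S^1$.
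\end{itemize}
\end{lemma}

\begin{proof}
The surfaces subconverge by Lemma \ref{metric} and the Cheeger--Gromov theorem. We have
\[
E(u_n,B_R(x_n))\le\Lambda+\tfrac12\Area_{\tilde h_n}(B_R(x_n)),
\]
so Theorem \ref{bubble} applies. By \eqref{muconv} there are at most $\Lambda/\epsilon_0$ spheres, and \eqref{mass} holds.

If $f_n(x_n)\to+\infty$, then by Lemma \ref{metric} the limit metric is Euclidean and $\Phi(v)$ has norm one. This is (a). Otherwise we may assume that $f_n(x_n)$ is bounded above. Then $\tilde h_n/\hat h_n$ is bounded on $\hat h_n$-balls of any fixed radius about $x_n$. So $S$ is conformally the pointed limit of $(\Sigma_n^*,\hat h_n,x_n)$. In case (b) this is a complete hyperbolic surface of finite area, by the Deligne--Mumford theorem \cite[Ch.~IV]{H}. In case (c) it is $\R\times S^1$. In both cases $S$ has finitely many cylindrical ends. On them $|\phi|\le Ce^{C|t|}$ by Lemma \ref{metric}, so $\Phi(v)$ is meromorphic.
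\end{proof}

\noindent{\bf Generalized energy identity.}
The next two lemmas describe $\mu_u$ on the sets where $\Phi$ is small and where it is not. On the first set the measure cannot spread out. On the second it can spread out only where $du$ is nearly of rank one.

\begin{lemma}\label{tight}
There are $\eta>0$ and a set $F\subset\Sigma^*$ of at most $C$ points such that
\[
\mu_u\big(\{|\Phi|_{\hat h}<\eta\}\setminus B_R(F)\big)\le Ce^{-R/2}\qquad\text{for all }R>0 .
\]
\end{lemma}

\begin{proof}
Let $\eta_0=\min(1,\epsilon_1/2\pi)$. In each tube consider
\[
I=\{t:\max_\theta|\phi(t,\theta)|\le\eta_0\}.
\]
By Hadamard's three circles theorem, $I$ is an interval, possibly empty. By Lemma \ref{metric} we can fix $\eta\in(0,\eta_0)$ such that $I\times S^1$ contains all points of the tube with $|\phi|<\eta$. On $I\times S^1$ we have $\tilde h\le2\hat h$.

Call a unit interval in $I$ \emph{bad} if the cylinder over it has energy greater than $\epsilon_1$. Such a cylinder has $\mu_u$-measure at least $\epsilon_1-\pi\eta_0\ge\epsilon_1/2$. So a maximal family of bad intervals with disjoint interiors has at most $2\Lambda/\epsilon_1$ members. Put into $F$ one point of the circle over each end point of these intervals and of $I$.

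The rest of $I$ consists of at most $C$ intervals $J$, none of which contains a bad interval. We apply Proposition \ref{cyl} on $J$, or on an exhaustion of $J$ if it is unbounded. This gives
\[
\lambda_2^2\le|u_\theta|^2\le Ce^{-\dist(t,\partial J)}\qquad\text{if }t\in J,\ \dist(t,\partial J)\ge4,
\]
where $\lambda_2$ refers to $\hat h$. For $L\ge4$, the points with $\dist(t,\partial J)\ge L$ therefore have measure at most $Ce^{-L}$. All other points of $I\times S^1$ lie in $B_{2(L+\pi)}(F)$.

If a component of the core meets $\{|\Phi|_{\hat h}<\eta\}$, then $f\le C$ on it by Lemma \ref{metric}, so its $\tilde h$-diameter is bounded. We add one point of each such component to $F$. This proves the estimate for large $R$, and hence for all $R$ after increasing $C$.
\end{proof}

\begin{lemma}\label{rank}
For every $\tau>0$ there is $\epsilon(\tau)>0$ such that, if $|\Phi|_{\hat h}(x)\ge\eta$ and $\mu_u(B_1(x))\le\epsilon(\tau)$, then $\lambda_2<\tau\lambda_1$ at $x$.
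\end{lemma}

\begin{proof}
Otherwise there are maps $u_n$ and points $x_n$ with $\mu_n(B_1(x_n))\to0$ such that, in the metric $\tilde h_n$,
\[
\lambda_2^2\ge\tau^2\lambda_1^2\ge\tau^2|\Phi(u_n)|_{\tilde h_n}\ge\frac{\tau^2\eta}{1+\eta}\qquad\text{at }x_n .
\]
Apply Lemma \ref{pointed}. By \eqref{muconv}, the open unit ball about the base point contains no blow-up point, and $\lambda_2(dv)$ vanishes on it. The convergence is smooth on this ball, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We pass to subsequences freely, and assume that $W(u_n)\to W_\infty$.

\emph{Step 1: the limits.} Let $F_n$ be given by Lemma \ref{tight}. We may regard $F_n$ as a fixed number of sequences of points, any two of which have a distance that either stays bounded or tends to infinity. Keep one sequence from each class of bounded distance, and call the resulting set $X_n^0$.

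Suppose that $X_n^{k-1}$ has been defined. If, along a subsequence, there are points $x_n$ with $\mu_n(B_1(x_n))\ge1/k$ whose distance from all the points chosen so far tends to infinity, we add them, and we repeat this as long as possible. The unit balls about the added points are eventually disjoint, so there are at most $k\Lambda$ additions. We arrive at a finite set $X_n^k\supset X_n^{k-1}$ and a radius $R_k$ such that, for large $n$,
\begin{equation}\label{small}
\mu_n(B_1(x))<1/k\qquad\text{for all }x\notin B_{R_k}(X_n^k).
\end{equation}

Take a diagonal subsequence along which Lemma \ref{pointed} applies to each of the chosen sequences of points. Their mutual distances tend to infinity. Hence all the resulting maps and spheres together form an at most countable family of pairwise disjoint limits, which we denote by $v_i$ in this proof. Put $W_*=\sum_iW(v_i)$ and $U_n^\tau=\{\lambda_2<\tau\lambda_1\}\subset\Sigma_n$.

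\emph{Step 2: $W_\infty\le W_*+D$.} Fix $\tau>0$ and choose $k$ with $1/k\le\epsilon(\tau)$. Let $R\ge R_k$. For large $n$ we have $B_R(F_n)\subset B_{R+R'}(X_n^k)$, with $R'$ independent of $R$. By \eqref{small} and Lemma \ref{rank},
\[
\Sigma_n^*\subset B_{R+R'}(X_n^k)\ \cup\ U_n^\tau\ \cup\ \big(\{|\Phi(u_n)|_{\hat h_n}<\eta\}\setminus B_R(F_n)\big).
\]
Now \eqref{mass} and Lemma \ref{tight} give
\[
W_\infty\le W_*+\limsup_{n\to\infty}\mu_n(U_n^\tau)+Ce^{-R/2}.
\]
Let $R\to\infty$ and then $\tau\to0$.

\emph{Step 3: $W_\infty\ge W_*+D$.} This step applies to any family of pairwise disjoint limits. Choose finitely many of them, and smoothly bounded compact sets $K_i$ in their domains. Let $K_n'\subset\Sigma_n$ be the union of the images of the $K_i$. By smooth convergence, $\mu_n(K_n')\to\sum_i\mu_{v_i}(K_i)$, and $E(u_n,K_n')$ is bounded by a constant $C_K$. Thus $\mu_n(K_n'\cap U_n^\tau)\le2\tau^2C_K$, and
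\[
W(u_n)\ge\mu_n(K_n')+\mu_n(U_n^\tau)-2\tau^2C_K .
\]
Let $n\to\infty$, then $\tau\to0$, and then exhaust the family and the domains. This proves \eqref{main} and the first assertion of (2).

\emph{Step 4: assertions (1) and (2).} On $U_n^\tau$ we have $\lambda_2^2\le\tau^s\lambda_1^s\lambda_2^{2-s}$, which gives (1).

For the example, let $n\ge2$ and consider on the flat torus $(\R/2\pi n^2\mathbb Z)\times S^1$ the map
\[
\psi_n(t,\theta)=\big(\sqrt{1-n^{-2}}\,e^{it},\ n^{-1}e^{i\theta}\big)\in S^3\subset\C^2 .
\]
It is harmonic because $\Delta\psi_n=-\psi_n$. Its singular values are $\sqrt{1-n^{-2}}$ and $n^{-1}$, so $W(\psi_n)=4\pi^2$. Let $\Sigma_n$ be a double cover of the torus branched at $2g-2$ points, and let $u_n$ be the lift of $\psi_n$. Then $\Sigma_n$ has genus $g$, $u_n$ is harmonic, and $W(u_n)=8\pi^2$. Outside the branch points $\lambda_2/\lambda_1=(n^2-1)^{-1/2}$. Hence $D=8\pi^2$.

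\emph{Step 5: assertion (3).} By Step 3 there are at most $\Lambda/\epsilon_0$ spheres in all, and hence only finitely many blow-up points. At most $C$ of the chosen sequences are of type (b) in Lemma \ref{pointed}. Indeed, two of them near the same component of the core would be at bounded $\tilde h_n$-distance, by Lemma \ref{metric}.

Let $x_n$ be a chosen sequence of type (c) that is not in $X_n^0$. Then $\dist(x_n,F_n)\to\infty$, and $\mu_n(B_1(x_n))$ is bounded below. Let $\phi$ be the coefficient of the limit Hopf differential on $\R\times S^1$. Lemma \ref{tight} excludes $\phi\equiv0$. By Lemma \ref{metric}, $\log|\phi|$ is then a harmonic function with bounded gradient, hence an affine function of $t$. If it were not constant, an end point of the interval $I$ in the proof of Lemma \ref{tight} would stay at bounded distance from $x_n$, and so would a point of $F_n$. Thus $\phi$ is a nonzero constant. This proves the first part of (3).

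A limit defined on a plane or cylinder with constant nonzero Hopf differential has infinite energy, so there is none if $E(u_n)$ is bounded. For such a limit $v$, choose flat coordinates in which $\phi$ is a positive constant. Then $\lambda_2=|v_y|$, so $|v_y|^2$ is integrable. If $N$ has nonpositive curvature, $|v_y|^2$ is also subharmonic, because $v_y$ is a Jacobi field. By the mean value inequality it tends to zero at infinity, and hence it vanishes. Therefore $W(v)=0$, and $v$ can be discarded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let the curvature be at most $-\kappa<0$. By Theorem \ref{thm1} it is enough to recall the classical bound $\Area(u)\le4\pi(g-1)/\kappa$; compare \cite{M2}. Let $h$ be the hyperbolic metric of the closed domain and let $\epsilon>0$. The graph of $u$ is a harmonic immersion into the product of $N$ and the domain with metric $\epsilon h$. Its second fundamental form is trace-free with respect to $h$. By the Gauss equation, the curvature form of the induced metric is at most
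\[
-\kappa\,\lambda_1^2\lambda_2^2\,(\lambda_1^2+\epsilon)^{-1/2}(\lambda_2^2+\epsilon)^{-1/2}\,dA_h .
\]
Apply the Gauss--Bonnet theorem and let $\epsilon\to0$.
\end{proof}

\begin{remark}\label{remzhu}
Let $\Sigma_n$ degenerate to $\Sigma$ as in Sect.~1, and suppose that the energies are bounded on compact subsets of $\Sigma$. Along a subsequence, $\Phi(u_n)$ converges locally uniformly to some $\Phi$, and $\alpha_n^j\to\alpha^j$. In the $j$-th collar of $\Sigma_n$, the Laurent expansion gives
\[
\Big|\phi_n-\frac{\alpha_n^j}{2\pi}\Big|\le C\big(e^{-t}+e^{t-2\pi^2/l_n^j}\big).
\]
So the integral of $\frac12|\phi_n|$ over $R\le t\le2\pi^2/l_n^j-R$ is $|\alpha_n^j|(\pi^2/l_n^j-R)+O(e^{-R})$. Let $\Sigma(R)$ be $\Sigma$ without the parts $t>R$ of its cusps. If the areas are bounded, \eqref{main} becomes
\[
\lim_{n\to\infty}\Big(E(u_n)-\sum_{j=1}^p|\alpha_n^j|\frac{\pi^2}{l_n^j}\Big)
=\lim_{R\to\infty}\Big(\frac12\int_{\Sigma(R)}|\Phi|-R\sum_{j=1}^p|\alpha^j|\Big)+\sum_kW(v_k).
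\]
Here $|\alpha_n^j|/l_n^j$ may tend to infinity.

If the total energy is bounded, then $\alpha^j=0$ by \eqref{alpha}, and the first term on the right is $\frac12\|\Phi(u)\|_{L^1}=E(u)-W(u)$. By Proposition \ref{prop1} we may replace $|\alpha_n^j|$ by $|\re\alpha_n^j|$. Thus \eqref{zhu} says precisely that $\lim W(u_n)=W(u)+\sum_kW(\sigma_k)$, which is \eqref{main} with $D=0$.
\end{remark}

\medskip
\noindent{\bf Asymptotic behaviour of the necks.}
From now on $E(u_n)\le\Lambda$, and the collars are those of the closed hyperbolic surfaces $\Sigma_n$. We use the standard decomposition into bubble domains and necks. It is obtained from \cite[Proposition 3.1]{Z} in the collars and from the bubble tree construction of \cite{Pa} at the blow-up points, keeping the constant spheres at which a tree branches. After passing to a subsequence, there are finitely many harmonic maps $\omega_i:S_i\to N$ of closed surfaces, and finitely many disjoint conformal cylinders $[0,T_n^e]\times S^1\subset\Sigma_n$ with $T_n^e\to\infty$, with the following properties.
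\begin{itemize}
\item[(i)] Each neck extends to $[-3,T_n^e+3]\times S^1$, and there $u_n$ has energy at most $\epsilon_1$ on every subcylinder of length one.
\item[(ii)] Each $S_i$, with finitely many points removed, is a compact part $S_i^0$ with ends $[0,\infty)\times S^1$ attached. The components of the complement of the necks correspond to the $S_i^0$. For every fixed $R$, each component together with the adjacent parts of length $R$ of the necks converges to $S_i^0$ with the parts $[0,R]\times S^1$ of its ends. On these sets the conformal structures converge and $u_n\to\omega_i$, both smoothly.
\item[(iii)] A neck is either a subcylinder of a collar, or a round annulus in a coordinate disc of $\Sigma_n$. The necks of the first kind cover each collar up to a bounded length.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm2} and Proposition \ref{prop1}]
Apply Proposition \ref{cyl} to a neck of length $T$. By \eqref{alpha}, $(1-\nu)T=C_1|\alpha|T\le2C_1\Lambda$. So we may replace $\nu$ by $1$ in \eqref{c1} and \eqref{c2}, and this gives \eqref{shadow}. By \eqref{c2}, the geodesic has length
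\[
T\big(|\alpha|/2\pi\big)^{1/2}+O(Te^{-T/4}).
\]
On an annulus in a disc we have $\alpha=0$, since the Hopf differential is holomorphic on the disc. In the $j$-th collar we have $\alpha=\alpha_n^j\to0$, and the numbers $T_n^e$ add up to $2\pi^2/l_n^j+O(1)$. This proves the statements about the lengths. Finally, some neck in the $j$-th collar has $T\ge c/l_n^j$, and \eqref{c2} gives Proposition \ref{prop1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
It suffices to show that every subsequence has a further subsequence along which the inequalities hold. The speeds $a$ of the geodesics tend to zero, by \eqref{alpha} and \eqref{c2}. We may assume that each neck is either \emph{short}, meaning $aT\to0$, or \emph{long}, meaning $\liminf aT>0$. For a long neck define $b$, $\beta$ and $M$ as in Proposition \ref{middle}. For a short neck put $b=T/2$ and $\beta=0$. In both cases
\begin{equation}\label{scales}
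b\to\infty,\qquad ab\to0,\qquad\beta b\to0 .
\end{equation}
Remove the cylinders $M$, and cut the short necks along their middle circles. There remains one piece $\Omega_{n,i}$ for each $i$, with ends $[0,b]\times S^1$. On these ends $|du_n|^2\le C(a^2+e^{-2t})$, by \eqref{shadow}.

\emph{Lower bound.} Points have zero capacity. Hence the second variation of $\omega_i$ is negative definite on a space of dimension $\Ind(\omega_i)$ of smooth sections that vanish near the punctures. Transfer these sections to $\Omega_{n,i}$ by (ii), and project them to the tangent spaces of $N$ along $u_n$. For large $n$ they still form a negative definite space of the same dimension. Proposition \ref{middle}(1) provides negative definite spaces on the cylinders $M$. All these spaces have disjoint supports, and for short necks $\Ind(\gamma^{-\delta})=0$ when $n$ is large. The lower bound follows.

\emph{Upper bound.} The form $Q(X,\Sigma_n)$ is the sum of the forms in Proposition \ref{middle}(2), taken over the long necks, and of the forms
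\[
Q_{n,i}(X)=Q(X,\Omega_{n,i})-\sum_{\rm ends}3\beta\int_{\{b\}\times S^1}|X|^2 .
\]
Dropping the matching conditions along the cuts can only increase $\Ind^*$. So it remains to prove that $\Ind^*(Q_{n,i})\le\Ind^*(\omega_i)$ for large $n$. We use a compactness argument of the kind found in \cite{Y,DGR,HL}.

Put $\|X\|^2=\int_{\Omega_{n,i}}|\nabla X|^2+\int_{S_i^0}|X|^2$, and write $Q_{n,i}(X)=\|X\|^2-V_n(X)$. The form $V_n$ contains no derivatives of $X$. Write the second variation of $\omega_i$ in the same way as $\|X\|^2-V(X)$. By the trace inequality on $S_i^0$ and integration in $t$, on each end
\begin{equation}\label{trace}
\int_{\{t\}\times S^1}|X|^2\le C(1+t)\|X\|^2 .
\end{equation}
The part $t\ge R$ of an end and its boundary term therefore contribute to $V_n(X)$ at most
\begin{equation}\label{tail}
C\big(e^{-R}+a^2b^2+\beta b\big)\|X\|^2=\big(Ce^{-R}+o(1)\big)\|X\|^2
\end{equation}
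in absolute value, by \eqref{scales}.

Suppose that, along a subsequence, $Q_{n,i}\le0$ on a space with a $\|\cdot\|$-orthonormal basis $X_n^1,\dots,X_n^r$. We may assume that $X_n^k\to X^k$ weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$ on the punctured surface. The limits are sections of $\omega_i^*TN$ that satisfy $\|X^k\|\le1$ and \eqref{trace}, so they belong to $W^{1,2}(S_i)$. For $\xi\in\R^r$ put $X=\sum\xi_kX^k$. By \eqref{tail} and lower semicontinuity,
\[
V(X)=\lim_{n\to\infty}V_n\Big(\sum_k\xi_kX_n^k\Big)\ge|\xi|^2\ge\|X\|^2 .
\]
Thus the $X^k$ are linearly independent, and the second variation of $\omega_i$ is nonpositive on their span. Hence $r\le\Ind^*(\omega_i)$, as required.

For the last assertion, fix $\delta$ so small that geodesics of length at most $4\delta$ have index zero. Requiring normal fields to vanish at two given points is a condition of codimension $2(m-1)$. Therefore
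\[
\Ind(\gamma^{-\delta})\le\Ind(\gamma)\le\Ind(\gamma^{+\delta})\le\Ind(\gamma^{-\delta})+2(m-1).
\]
So $\Ind(u_n)$ and $\Ind^*(u_n)$ both differ from $\sum_e\Ind(\gamma_n^e)$ by a bounded amount.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Having positive index is an open condition on geodesic segments. By compactness of the unit tangent bundle, there is $L_0$ such that every geodesic of length $L_0$ has positive index. Subdividing a geodesic $\gamma$ of length $L$ gives
\[
L/L_0-1\le\Ind(\gamma)\le C(L+1).
\]
The first assertion now follows from Theorems \ref{thm2} and \ref{thm3}. On $S^m$ we have $\Ind(\gamma)=(m-1)L/\pi+O(1)$, and so $\Ind(u_n)=\frac{m-1}{\pi}\sum_jL_n^j+O(1)$. The other two assertions follow from these estimates, Proposition \ref{prop1} and the identity
\[
|\alpha_n^j|\,\frac{\pi^2}{l_n^j}=\frac{l_n^j\,(L_n^j)^2}{2\pi}.\qedhere
\]
\end{proof}

\end{document}
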